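# Hilbert transforms on groups acting on hyperbolic cube complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a discrete group $G$ act on a Gromov hyperbolic CAT(0) cube complex of bounded degree. We show that the Fourier projection defined by any half-space is completely bounded on $L^p(\mathcal LG)$ for all $1<p<\infty$. The action is arbitrary, and the constant depends only on $p$ and on the complex. The result extends to a class of locally infinite complexes. It takes the free Hilbert transforms of Mei and Ricard into a setting where the translates of a hyperplane cross one another, so that Cotlar's identity fails.

**Plan.**

0. Introduction
1. Preliminaries
2. The main result
3. Examples and applications

## 0. Introduction

Let $G$ be a discrete group and $\mathcal LG$ its von Neumann algebra. Suppose $G$ acts on a CAT(0) cube complex $X$. A half-space $h$ and a vertex $y$ define the projection
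$$H_{h,y}\Big(\sum_g \hat f(g)\lambda_g\Big)=\sum_{g:\ gy\in h}\hat f(g)\lambda_g .$$
For $\mathbb Z$ acting on the line this is the Riesz projection, so we call $H_{h,y}$ a Hilbert transform. Is it bounded on $L^p(\mathcal LG)$ for $1<p<\infty$?

Mei and Ricard [MR] answered this for free groups acting on their Cayley trees, using a non-commutative Cotlar identity. González-Pérez, Parcet and Xia [GPX] extended the method to actions on trees and $\mathbb R$-trees. The identity requires that no two translates of the wall cross. Lu and Xia [LX1] treated Coxeter groups and buildings under such a "nested condition", and reached general Coxeter groups through a subgroup of finite index.

Two recent papers allow the identity to fail on short words, which are then handled by an $L^2$–$L^\infty$ estimate. In [LX2] this is done for graph products of finite-dimensional algebras. In [M], Mei studies actions on hyperbolic spaces with finite orbit balls. He obtains $L^4$-estimates on the span of well separated branches, and all $p$ when these branches cover all but finitely many elements of the group.

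When translates of $h$ cross, the identity can fail on arbitrarily long words, and passing to finite index need not help (see section 3). We solve the problem for all actions on hyperbolic cube complexes of bounded degree.

Here is the precise form of the result. We say that $X$ is **$m$-thin** if

- $\dim X\le m$, and
- for every chain $k_1\subsetneq\dots\subsetneq k_m$ of half-spaces, at most $m$ hyperplanes cross all the $k_i$.

By a theorem of Hagen [H], every hyperbolic CAT(0) cube complex of bounded degree is $m$-thin for some $m$. For an $m$-thin complex, $1<p<\infty$, and arbitrary half-spaces $h_i$ and vertices $y_j$, we prove
$$\big\|\,[H_{h_i,y_j}f_{ij}]\,\big\|_{L^p(M_n\otimes\mathcal LG)}\le C(p,m)\,\big\|\,[f_{ij}]\,\big\|_{L^p(M_n\otimes\mathcal LG)} .\tag{0.1}$$
No properness, cocompactness or residual finiteness is assumed. We do not settle the question for all finite-dimensional cube complexes; complexes with flats remain open in general.

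The main new step is to bound the contribution of crossing hyperplanes. Seen from a fixed vertex, the crossing relation of a thin complex is sparse. Choosing a vertex destroys the $G$-invariance, however, and estimates for Schur multipliers do not in general transfer to $L^p(\mathcal LG)$ [GPPW]. We therefore use the vertex only to prove an inequality between quadratic forms on $\ell^2$. That inequality involves invariant operators only, and so it yields $L^p$-estimates.

The surrounding scheme is classical: one passes from $p$ to $2p$, then interpolates and dualizes. It goes back to M. Riesz and Cotlar [C], and was used in non-commutative $L^p$-spaces in [PX] and [MR]. Our crossing estimate requires $p>4$, so the induction cannot start at $p=2$. We start it at $p=5$ by an interpolation bootstrap of the kind used in [NSW].

Section 1 fixes the notation and contains three lemmas. Section 2 proves (0.1). Section 3 gives applications, and an example to which the nested condition does not apply, even up to finite index.

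## 1. Preliminaries

We identify $X$ with its set of vertices and use the following standard facts [S].

- Each hyperplane splits $X$ into two half-spaces $h$ and $h^c$. We denote this hyperplane by $\hat h$.
- The graph distance $d(v,v')$ is the number of hyperplanes separating $v$ from $v'$.
- Two hyperplanes cross if and only if the four intersections of their half-spaces are non-empty. We then also say that the half-spaces cross.
- At most $\dim X$ hyperplanes can cross pairwise.

A vertex is *adjacent* to $\hat h$ if it is an end of an edge whose two ends are separated by $\hat h$. No other hyperplane separates these two ends.

**Lemma 1.1.** *Suppose $\hat h$ and $\hat k$ are distinct and do not cross. Let $x$ be adjacent to $\hat h$ and $x'$ adjacent to $\hat k$. Then $h\subset k$ if and only if $x\in k$ and $x'\notin h$.*

**Proof.** The two ends of an edge dual to $\hat h$ lie on the same side of $\hat k$, and conversely. So $h\subset k$ implies $x\in k$ and $x'\notin h$.

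If $x\in k$, then $h\cap k$ and $h^c\cap k$ are non-empty. If $x'\notin h$, then $h^c\cap k^c$ is non-empty. When both hold, the empty intersection must be $h\cap k^c$. ∎

A polynomial involves only a countable subgroup, so we may assume that $G$ is countable. Let $I=G\times\{1,\dots,n\}$, with $G$ acting on the left. Let $\mathcal M$ be the algebra of operators on $\ell^2(I)$ that commute with $G$, with the trace
$$\tau(A)=\sum_iA\big((e,i),(e,i)\big).$$
The formula $A((g,i),(g',j))=\hat f_{ij}(g^{-1}g')$ identifies $\mathcal M$ with $M_n\otimes\mathcal LG$. We write $\mathcal M_0$ for $M_n(\mathbb C[G])$ and $\|\cdot\|_p$ for the norm of $L^p(\mathcal M,\tau)$. An unadorned $\|\cdot\|$ is the norm of $\ell^2(I)$.

A **datum** consists of $n$ and three $G$-equivariant maps on $I$: a half-space $h(r)$, a vertex $x(r)$ adjacent to $\hat h(r)$, and a vertex $y(r)$. Its multiplier is
$$(HA)(r,c)=1_{\{y(c)\in h(r)\}}\,A(r,c).$$
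With $h(g,i)=gh_i$ and $y(g,j)=gy_j$, this is the map in (0.1). Replacing each $h(r)$ by its complement gives the *opposite datum*, whose multiplier is $\mathrm{id}-H$.

For a half-space $h$, let $Q_h$ be the projection onto $\ell^2(\{r:h(r)=h\})$, and write $\zeta_h=Q_h\zeta$. Since $G$ permutes the $Q_h$, the map
$$\mathcal E(V)=\sum_hQ_hVQ_h$$
is a trace preserving conditional expectation on $\mathcal M$. Note that
$$\langle \mathcal E(V^*V)\zeta,\zeta\rangle=\sum_h\|V\zeta_h\|^2 .\tag{1.1}$$

For $V\in\mathcal M$ positive, its generalized singular numbers are
$$\mu_s(V)=\inf_{\tau(1-e)\le s}\ \sup\{\langle V\eta,\eta\rangle:\ e\eta=\eta,\ \|\eta\|=1\},\tag{1.2}$$
where $e$ runs over the projections of $\mathcal M$. We have $\tau(1_{(\mu_s(V),\infty)}(V))\le s$ and $\|V\|_q^q=\int_0^\infty\mu_s(V)^q\,ds$ for all $q>0$. Hölder's inequality holds for all positive exponents. See [FK] for these facts.

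The next estimate is of the type used by Junge and Xu [JX] for Burkholder's inequality. We include a proof.

**Lemma 1.2.** *Let $4<p<\infty$ and $\theta=(p-4)/(p-2)$. For every positive $B\in\mathcal M$,*
$$\|\mathcal E(B^2)\|_{p/4}\le\|\mathcal E(B)\|_{p/2}^{\theta}\,\|B\|_{p/2}^{2-\theta}.$$

**Proof.** Put $q=p/4$ and $V=\mathcal E(B^2)$. Left multiplication by $V$ and right multiplication by $B$ commute on $L^2(\mathcal M)$. Hence there is a positive measure $\nu$ on $\mathbb R_+^2$ such that $\int f(a)g(b)\,d\nu=\tau(f(V)g(B))$.

We have $\theta(q-\frac12)=q-1$ and $2q(1-\theta)=2-\theta$. Therefore
$$\|V\|_q^q=\tau(V^{q-1}B^2)=\int(a^{q-1/2}b)^{\theta}(b^{2q})^{1-\theta}\,d\nu\le\tau\big(V^{q-1/2}\mathcal E(B)\big)^{\theta}\,\|B\|_{2q}^{2-\theta}.$$
The last trace is at most $\|V\|_q^{q-1/2}\|\mathcal E(B)\|_{2q}$. It remains to divide by $\|V\|_q^{q-1}$. ∎

To know in advance that certain norms are finite, we need a regularization. For equivariant maps $u,v:I\to X$ and $t\ge0$, set
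$$(S_t^{uv}A)(r,c)=e^{-t\,d(u(r),v(c))}A(r,c).$$
Given a datum, $S_t$ stands for $S_t^{xy}$. The distance $d$ is of negative type [NR], and we use the usual Gaussian realization of such kernels (cf. [JMP]).

**Lemma 1.3.** *Let $2\le p<\infty$, $t>0$ and $A,A'\in\mathcal M_0$. Then:*

1. $\|S_tA\|_p\le\|A\|_p$;
2. $\|HS_tA\|_p\le(1+t^{-1/2})\|A\|_p$;
3. $(S_tA)(S_tA')^*=S^{xx}_{t/2}V$ *for some $V\in\mathcal M_0$ with* $\|V\|_{p/2}\le\|A\|_p\|A'\|_p$.

**Proof.** Fix a vertex $o$. Let $(\gamma_w)$ be independent centered Gaussian variables of variance $2$, indexed by the hyperplanes. Let $\gamma(v)$ be the sum of the $\gamma_w$ over the hyperplanes separating $o$ from $v$. Then $\gamma(v)-\gamma(v')$ has variance $2d(v,v')$.

For $s>0$, let $U_u$ be the random diagonal unitary with entries $e^{is\gamma(u(r))}$. Then
$$S^{uv}_{s^2}A=\mathbb E\,[U_uAU_v^*].$$
In particular, $S_t^{uu}$ is unital, completely positive and trace preserving. So it is a contraction on $L^q(\mathcal M)$ for $q\ge1$. Put $\Phi=U_xAU_y^*$.

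(1) Take $s^2=t$. Then $(\mathbb E\Phi)(\mathbb E\Phi)^*\le\mathbb E[\Phi\Phi^*]=S_t^{xx}(AA^*)$, which gives the claim.

(2) Again take $s^2=t$. Put $\gamma_h=\gamma_{\hat h}$ if $o\notin h$, and $\gamma_h=-\gamma_{\hat h}$ otherwise. Then
$$\mathbb E\big[\gamma_h\,(\gamma(v)-\gamma(v'))\big]=2\big(1_h(v)-1_h(v')\big).$$
Gaussian integration by parts shows that the kernel
$$R(r,c)=\big(1_{h(r)}(x(r))-1_{h(r)}(y(c))\big)\,(S_tA)(r,c)$$
equals $(2is)^{-1}\mathbb E[\gamma_{h(r)}\Phi(r,c)]$. The Cauchy–Schwarz inequality, applied to each coordinate of $R\eta$, gives
$$R^*R\le(2t)^{-1}\mathbb E[\Phi^*\Phi]=(2t)^{-1}S_t^{yy}(A^*A).$$
Finally, $HS_tA=DS_tA-R$, where $D\in\mathcal M$ is the diagonal projection with entries $1_{h(r)}(x(r))$.

(3) Take $s^2=t/2$, $\Psi=U_x^*A'U_y$ and $V=\mathbb E[\Phi\Psi^*]$. By the parallelogram law, $\gamma(v)+\gamma(v')-2\gamma(v'')$ has variance $4d(v,v'')+4d(v',v'')-2d(v,v')$. Hence
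$$V(r,r')=e^{\frac t2d(x(r),x(r'))}\,\big((S_tA)(S_tA')^*\big)(r,r').$$
So $V\in\mathcal M_0$, and the stated identity holds. Moreover,
$$\begin{pmatrix}S^{xx}_{t/2}(AA^*)&V\\ V^*&S^{xx}_{t/2}(A'A'^*)\end{pmatrix}=\mathbb E\left[\begin{pmatrix}\Phi\\ \Psi\end{pmatrix}\begin{pmatrix}\Phi\\ \Psi\end{pmatrix}^{*}\right]\ge0 .$$
Thus $V=S^{xx}_{t/2}(AA^*)^{1/2}\,V_0\,S^{xx}_{t/2}(A'A'^*)^{1/2}$ for a contraction $V_0\in\mathcal M$. Hölder's inequality finishes the proof. ∎

## 2. The main result

Throughout this section $X$ is $m$-thin. The letter $C$ denotes constants depending only on $m$, and on $p$ when an exponent $p$ is involved.

**Theorem 2.1.** *Let a discrete group $G$ act by automorphisms on an $m$-thin CAT(0) cube complex, and let $1<p<\infty$. Then for every datum,*
$$\|HA\|_p\le C(p,m)\,\|A\|_p,\qquad A\in\mathcal M_0 .$$

Taking all the $h_i$ equal and all the $y_j$ equal, we obtain the following.

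**Corollary 2.2.** *The Hilbert transforms $H_{h,y}$ are completely bounded on $L^p(\mathcal LG)$ for $1<p<\infty$, uniformly in $h$ and $y$.*

The plan of the proof is as follows. With $T=HA$, we expand the quadratic form of $TT^*$ over pairs of half-spaces. Nested pairs produce a Cotlar-type term $F$, in which one factor $T$ has become $A$. Crossing pairs are bounded through the expectation $\mathcal E$, and Lemma 1.2 allows us to absorb them. What remains is a bound for $\|T\|_p$ in terms of $\|F\|_{p/2}$, on which we run the induction.

Fix a vertex $o$. A half-space is **outward** if it does not contain $o$. For a vertex $v$, let $U(v)$ be the finite set of outward half-spaces containing $v$. Two outward half-spaces that meet are either nested or crossing. So the antichains of $U(v)$ have at most $m$ elements. By Dilworth's theorem [Di], every subset of $U(v)$ is a union of at most $m$ chains.

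The following lemma is the only place where thinness is used. Put $L=m^3$.

**Lemma 2.3.** *To each outward half-space $k$ one can assign a set $N(k)$ of at most $L$ hyperplanes crossing $k$, with the following property. For every vertex $v$ and hyperplane $w$,*
$$\#\{k\in U(v):\ w\text{ crosses }k,\ w\notin N(k)\}\le L .\tag{2.1}$$

**Proof.** Let $\Lambda(k)$ be the set of outward half-spaces containing $k$. It lies in $U(v)$ for any $v\in k$. Let $N(k)$ consist of the hyperplanes that cross $k$ and cross more than $m(m-1)$ members of $\Lambda(k)$.

Cover $\Lambda(k)$ by at most $m$ chains. Each $w\in N(k)$ crosses at least $m$ members of one of them. If $k\subset k''\subset k'$ and $w$ crosses both $k$ and $k'$, then $w$ crosses $k''$. Hence $w$ crosses the $m$ smallest members of that chain. By thinness, each chain accounts for at most $m$ such hyperplanes. So $\#N(k)\le m^2$.

Now cover $U(v)$ by at most $m$ chains. In one of them, list the members crossed by $w$ as $k_1\supsetneq k_2\supsetneq\cdots$. Since $k_1,\dots,k_j\in\Lambda(k_j)$, we have $w\in N(k_j)$ whenever $j>m(m-1)$. This proves (2.1). ∎

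The sets $N(k)$ depend on $o$. The next lemma bounds sums defined by such non-invariant choices in terms of an invariant operator.

**Lemma 2.4.** *Let $V\in\mathcal M$. For each $r\in I$, let $\Sigma(r)$ be any set of at most $\ell$ half-spaces. Then for $\zeta\in\ell^2(I)$,*
$$\Big|\sum_{r\in I}\ \sum_{h\in\Sigma(r)}(V\zeta_h)(r)\,\overline{\zeta(r)}\Big|\le\sqrt\ell\ \|\zeta\|\,\langle\mathcal E(V^*V)\zeta,\zeta\rangle^{1/2}.$$

**Proof.** By Cauchy–Schwarz, the left side is at most $\sqrt\ell\,\|\zeta\|\big(\sum_r\sum_h|(V\zeta_h)(r)|^2\big)^{1/2}$. Now apply (1.1). ∎

Fix a datum and $A\in\mathcal M_0$. Put
$$T=HA,\qquad B=TT^*,\qquad W=AT^*,$$
and define $F\in\mathcal M_0$ by
$$F(r',r)=1_{\{x(r)\in h(r')\}}\,1_{\{x(r')\notin h(r)\}}\,W(r',r).\tag{2.2}$$
Let
$$K=F^*F+\mathcal E(F^*F)+\mathcal E(FF^*)+\mathcal E(B^2).$$
All these operators belong to $\mathcal M$ and do not depend on $o$. Let $P$ be the sum of the $Q_h$ over the outward $h$. In general $P\notin\mathcal M$.

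**Proposition 2.5.** *For all $\zeta\in\ell^2(I)$,*
$$\|T^*P\zeta\|^2\le C\,\|\zeta\|\,\langle K\zeta,\zeta\rangle^{1/2}.$$

**Proof.** We may assume that $\zeta$ is finitely supported. Write $\kappa=\|\zeta\|\langle K\zeta,\zeta\rangle^{1/2}$ and $z_h=A^*\zeta_h$. Then
$$(T^*\zeta_h)(c)=1_{\{y(c)\in h\}}\,z_h(c),\tag{2.3}$$
and
$$\|T^*P\zeta\|^2=\sum_{h,k\ \mathrm{outward}}\langle T^*\zeta_h,T^*\zeta_k\rangle=\sum_{h,k\ \mathrm{outward}}\langle B\zeta_h,\zeta_k\rangle .$$
By (2.3), disjoint pairs contribute nothing. Every other pair is equal, crossing or strictly nested.

*Equal pairs.* By (1.1), their contribution satisfies
$$\Delta:=\sum_{h\ \mathrm{outward}}\|T^*\zeta_h\|^2\le\sum_h\|B\zeta_h\|\,\|\zeta_h\|\le\kappa .$$

*Crossing pairs.* First consider those with $\hat h\in N(k)$. Each $k$ occurs with at most $L$ half-spaces $h$. So Lemma 2.4, with $V=B$, bounds their contribution by $\sqrt L\,\kappa$. After complex conjugation, the same bound applies to the pairs with $\hat k\in N(h)$ and $\hat h\notin N(k)$.

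The remaining crossing pairs form a symmetric relation $\sim$. By (2.1), each $h$ is related to at most $L$ members of any $U(v)$. So (2.3) bounds their contribution by
$$\sum_c\ \sum_{h,k\in U(y(c)),\ h\sim k}|z_h(c)|\,|z_k(c)|\le L\sum_c\sum_{h\in U(y(c))}|z_h(c)|^2=L\Delta\le L\kappa .$$

*Nested pairs.* By symmetry it suffices to estimate
$$\sigma=\sum_{k\ \mathrm{outward}}\ \sum_{h\subsetneq k}\langle T^*\zeta_h,T^*\zeta_k\rangle .$$
Here $h$ is automatically outward. For $h\subsetneq k$, formula (2.3) and Lemma 1.1 give
$$\langle T^*\zeta_h,T^*\zeta_k\rangle=\langle T^*\zeta_h,A^*\zeta_k\rangle=\langle W\zeta_h,\zeta_k\rangle=\langle F\zeta_h,\zeta_k\rangle .$$
Lemma 1.1 also shows that $Q_kFQ_h=0$ if $\hat h$ and $\hat k$ are distinct, do not cross, and $h\not\subset k$. Therefore
$$\sigma=\langle F\zeta,P\zeta\rangle-\sigma_1-\sigma_2 .$$
Here $\sigma_1$ and $\sigma_2$ are sums of terms $\langle F\zeta_h,\zeta_k\rangle$, with $k$ outward and $h$ of either orientation:

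- in $\sigma_1$, we have $\hat h=\hat k$ or $\hat h\in N(k)$;
- in $\sigma_2$, $\hat h$ crosses $k$ and $\hat h\notin N(k)$.

Clearly $|\langle F\zeta,P\zeta\rangle|\le\kappa$. In $\sigma_1$ each $k$ occurs with at most $2L+2$ half-spaces $h$. So Lemma 2.4, with $V=F$, gives $|\sigma_1|\le\sqrt{2L+2}\,\kappa$.

For $\sigma_2$, we write
$$\overline{\sigma_2}=\sum_{r\in I}\ \sum_k(F^*\zeta_k)(r)\,\overline{\zeta(r)},$$
where the inner sum runs over the outward $k$ that cross $\hat h(r)$ and satisfy $\hat h(r)\notin N(k)$. By (2.2), $(F^*\zeta_k)(r)=0$ unless $x(r)\in k$. So we may restrict $k$ to $U(x(r))$, and by (2.1) at most $L$ terms are left for each $r$. Lemma 2.4, with $V=F^*$, gives $|\sigma_2|\le\sqrt L\,\kappa$. ∎

We now remove the vertex $o$. We use the index $1$ for the objects attached to the given datum, and the index $2$ for those attached to the opposite datum. Thus $T_1+T_2=A$ and $P_1+P_2=1$.

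**Proposition 2.6.** *Let $4<p<\infty$. Then*
$$\max_i\|T_i\|_p\le C\Big(\|A\|_p+\max_i\|F_i\|_{p/2}^{1/2}\Big).$$

**Proof.** Put
$$Z=T_1^*T_1+T_2^*T_2,\qquad Y=T_1^*K_1T_1+T_2^*K_2T_2 .$$
Let $\eta$ be a unit vector and $u=\langle Z\eta,\eta\rangle$. Applying Proposition 2.5 to $\zeta=T_i\eta$, we get
$$\|P_iT_i\eta\|^2=\langle T_i^*P_i\zeta,\eta\rangle\le\|T_i^*P_i\zeta\|\le C\big(u\,\langle Y\eta,\eta\rangle\big)^{1/4}.$$
On the other hand,
$$T_1=P_1T_1-P_2T_2+P_2A,\qquad T_2=P_2T_2-P_1T_1+P_1A .$$
Hence $u\le C(u\langle Y\eta,\eta\rangle)^{1/4}+C\|A\eta\|^2$, and so
$$\langle Z\eta,\eta\rangle\le C\big(\langle Y\eta,\eta\rangle^{1/3}+\langle A^*A\eta,\eta\rangle\big).\tag{2.4}$$
All three operators in (2.4) lie in $\mathcal M$.

For $s>0$, let
$$e=1_{[0,\mu_s(Y)]}(Y)\wedge1_{[0,\mu_s(A^*A)]}(A^*A).$$
Then $\tau(1-e)\le2s$. By (1.2) and (2.4),
$$\mu_{2s}(Z)\le C\big(\mu_s(Y)^{1/3}+\mu_s(A^*A)\big).$$
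Write $a=\|A\|_p$, $M=\max_i\|T_i\|_p$ and $\varphi=\max_i\|F_i\|_{p/2}$. Taking norms in $L^{p/2}(0,\infty)$, we obtain
$$M^2\le\|Z\|_{p/2}\le C\big(\|Y\|_{p/6}^{1/3}+a^2\big).\tag{2.5}$$

By Hölder's inequality, $\|Y\|_{p/6}\le CM^2\max_i\|K_i\|_{p/4}$. Formula (2.3) gives $\|T_i^*\zeta_h\|\le\|A^*\zeta_h\|$, so that $\mathcal E(B_i)\le\mathcal E(AA^*)$. Lemma 1.2 then yields
$$\|K_i\|_{p/4}\le3\varphi^2+a^{2\theta}M^{4-2\theta}.$$
Substituting in (2.5), we find
$$M^6\le C\big(a^6+M^2\varphi^2+a^{2\theta}M^{6-2\theta}\big).$$
Here $M$ is finite, because $T_i\in\mathcal M_0$. One of the three terms on the right is at least a third of their sum. Since $\theta>0$, each of the three cases gives $M\le C(a+\varphi^{1/2})$. ∎

**Proof of Theorem 2.1.** For $t\ge0$, let $n_p(t)$ be the supremum of $\|HS_tA\|_p$ over all data and all $A\in\mathcal M_0$ with $\|A\|_p\le1$. We must bound $n_p(0)$.

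Clearly $n_2(t)\le1$. For $p\ge2$, Lemma 1.3 shows that $n_p(t)$ is non-increasing in $t$ and that
$$n_p(t)\le1+t^{-1/2}.\tag{2.6}$$

Let $H'$ and $H''$ be the multipliers of the data $(h,x,x)$ and $(h^c,x,x)$. By (2.2), $F=H'\big((H''W^*)^*\big)$. The maps $S_t^{xx}$ commute with these multipliers and with taking adjoints. Hence, for $V\in\mathcal M_0$, $t\ge0$ and $q\ge2$,
$$W=S^{xx}_{2t}V\quad\Longrightarrow\quad\|F\|_q\le n_q(t)^2\,\|V\|_q .\tag{2.7}$$
The same holds for the opposite datum.

**Step 1.** *The case $p=5$.*

Let $t>0$ and $\|A_0\|_5\le1$, and put $A=S_{2t}A_0$. Then $A=S_t(S_tA_0)$ and $T_i=S_t(H_iS_tA_0)$. By Lemma 1.3, parts (1) and (3),
$$W_i=AT_i^*=S^{xx}_{t/2}V_i,\qquad\|V_i\|_{5/2}\le n_5(t)\le n_5(t/4).$$
Interpolation between $L^2$ and $L^5$ gives $n_{5/2}(t/4)\le n_5(t/4)^{1/3}$. So (2.7) implies
$$\|F_i\|_{5/2}\le n_5(t/4)^{5/3}.$$
By Proposition 2.6,
$$n_5(2t)\le C\big(1+n_5(t/4)^{5/6}\big).$$

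Thus $\psi(t)=1+n_5(t)$ satisfies $\psi(t)\le C_0\,\psi(t/8)^{5/6}$, with $C_0\ge1$ depending only on $m$. Iterating $j$ times and using (2.6), we get
$$\psi(t)\le C_0^{6}\,\big(2+8^{j/2}t^{-1/2}\big)^{(5/6)^j}.$$
Letting $j\to\infty$ gives $\psi(t)\le C_0^6$. Since $S_tA\to A$ in norm as $t\to0$ for $A\in\mathcal M_0$, we conclude that $n_5(0)\le C_0^6$.

**Step 2.** *From $p$ to $2p$.*

Suppose $p\ge5$ and $n_p(0)<\infty$. Let $\|A\|_{2p}\le1$ and $M=\max_i\|T_i\|_{2p}$. By (2.7) with $t=0$,
$$\|F_i\|_p\le n_p(0)^2\,\|AT_i^*\|_p\le n_p(0)^2M .$$
Proposition 2.6, at the exponent $2p$, gives $M\le C(1+n_p(0)M^{1/2})$. Hence
$$n_{2p}(0)\le C\big(1+n_p(0)^2\big).$$

**Step 3.** *All $1<p<\infty$.*

Steps 1 and 2 prove the theorem for $p=5\cdot2^j$, $j\ge0$. Interpolation with $p=2$ covers $2\le p<\infty$. Since $\tau((HA)^*A')=\tau(A^*HA')$ on $\mathcal M_0$, duality covers $1<p<2$. ∎

**Remarks.** (i) Only the structure of half-spaces was used. By Sageev's construction [S], the theorem therefore applies to any space with walls whose dual cube complex is thin.

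(ii) Lemma 2.3 fails for the square tiling of the plane, where all chains of horizontal hyperplanes are crossed by all vertical ones. We do not know whether Theorem 2.1 holds for every finite-dimensional complex. We also leave open the hyperbolic complexes of unbounded degree that are not thin.

## 3. Examples and applications

**I. Hyperbolic complexes.** The *crossing graph* of $X$ has the hyperplanes as vertices, two of them being joined when they cross. If it contains no complete bipartite graph $K_{l,l}$, then $X$ is $2l$-thin. Hagen proved that a CAT(0) cube complex of bounded degree is hyperbolic if and only if its crossing graph contains no $K_{l,l}$ for some $l$ ([H, Theorem 7.6]; see also [Ge]). This gives the result announced in the abstract.

**Theorem 3.1.** *Let $X$ be a Gromov hyperbolic CAT(0) cube complex of bounded degree, and let $1<p<\infty$. For every discrete group $G$ acting on $X$, the maps $H_{h,y}$ are completely bounded on $L^p(\mathcal LG)$, with a bound depending only on $p$ and $X$.*

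When the action is proper and cocompact, Agol's theorem [A] provides a subgroup of finite index whose orbits of hyperplanes do not cross. In that case the boundedness can also be deduced from the case of trees. The proof above does not use this theorem.

**II. Square functions and branches.** For vertices $o$ and $v$, let $P_v$ be the Fourier projection onto the set of $g$ such that some geodesic from $o$ to $go$ passes through $v$. These are the exact branches considered in [M].

**Corollary 3.2.** *Let $G$ act on an $m$-thin complex, and let $1<p<\infty$.*

1. *For any finite sequences of half-spaces $h_j$ and of elements $f_j\in L^p(\mathcal LG)$,*
$$\Big\|\Big(\sum_j|H_{h_j,y}f_j|^2\Big)^{1/2}\Big\|_p\le C(p,m)\,\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p .$$
2. *The projections $P_v$ are completely bounded on $L^p(\mathcal LG)$, uniformly in $o$ and $v$. The projection onto any finite union of branches is completely bounded.*

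**Proof.** For (1), apply Theorem 2.1 to a matrix with a single non-zero column.

For (2), the vertex $v$ lies on a geodesic from $o$ to $go$ if and only if $go$ belongs to every member of $U(v)$. It suffices to check this for the minimal members, of which there are at most $m$. So $P_v$ is a product of at most $m$ maps $H_{h,o}$. The projection onto a finite union of branches is $\mathrm{id}-\prod_v(\mathrm{id}-P_v)$. ∎

In (2) the branches need not be separated, and the orbit balls need not be finite.

**III. An action with no nested subgroup of finite index.** By Erdős [E], there is a countable graph $\Gamma_0$ of infinite chromatic number with no cycles of length $3$ or $4$. Choose elements $a_v$ of the free group $\mathbb F_2$, indexed by the vertices of $\Gamma_0$, that freely generate a subgroup. Let $\Gamma$ be the graph with vertex set $\mathbb F_2$ and edges $\{ga_u,ga_v\}$, where $g\in\mathbb F_2$ and $\{u,v\}$ is an edge of $\Gamma_0$. It contains a copy of $\Gamma_0$.

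A cycle of $\Gamma$ gives a relation $\prod_i a_{u_i}^{-1}a_{v_i}=e$. By freeness, some consecutive factors must trace a closed walk in $\Gamma_0$. Since the vertices of a cycle are distinct, this walk is a cycle of $\Gamma_0$ of the same length. So $\Gamma$ has no cycles of length $3$ or $4$.

Let $W_\Gamma$ be the right-angled Coxeter group of $\Gamma$, and let $X$ be its Davis complex, a CAT(0) square complex [D]. The group $G=W_\Gamma\rtimes\mathbb F_2$ has three generators. It acts on $X$, transitively on the hyperplanes.

The hyperplanes correspond to the reflections of $W_\Gamma$, and two of them cross exactly when the reflections commute. The crossing graph has no triangle, since $\dim X=2$. A $4$-cycle in it would therefore give two commuting infinite dihedral groups, and hence a copy of $\mathbb Z^2$ in the Coxeter group of a finite induced subgraph of $\Gamma$. This is impossible, because such groups are hyperbolic by Moussong's theorem [D]. Thus $X$ is $2$-thin, and Theorem 2.1 applies to $G$.

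On the other hand, the crossing graph contains $\Gamma$, so its chromatic number is infinite. Suppose some subgroup of finite index had an orbit of pairwise non-crossing hyperplanes. We may take this subgroup to be normal. Its finitely many orbits are then translates of one another, and they would colour the crossing graph with finitely many colours. Hence the nested condition fails for every subgroup of finite index in $G$.

## References

[A] I. Agol, The virtual Haken conjecture, Doc. Math. 18 (2013), 1045–1087.

[C] M. Cotlar, A unified theory of Hilbert transforms and ergodic theorems, Rev. Mat. Cuyana 1 (1955), 105–167.

[D] M. W. Davis, *The Geometry and Topology of Coxeter Groups*, Princeton University Press, 2008.

[Di] R. P. Dilworth, A decomposition theorem for partially ordered sets, Ann. of Math. 51 (1950), 161–166.

[E] P. Erdős, Graph theory and probability, Canad. J. Math. 11 (1959), 34–38.

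[FK] T. Fack, H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, Pacific J. Math. 123 (1986), 269–300.

[Ge] A. Genevois, Hyperbolicities in CAT(0) cube complexes, arXiv:1709.08843.

[GPPW] A. González-Pérez, J. Parcet, J. Pérez García, S. Wang, Radial Schur multipliers on trees and the failure of Fourier–Schur transference, arXiv:2610.15881.

[GPX] A. González-Pérez, J. Parcet, R. Xia, Noncommutative Cotlar identities for groups acting on tree-like structures, arXiv:2209.05298.

[H] M. F. Hagen, Weak hyperbolicity of cube complexes and quasi-arboreal groups, J. Topol. 7 (2014), 385–418; arXiv:1101.5191.

[JMP] M. Junge, T. Mei, J. Parcet, Noncommutative Riesz transforms – dimension free bounds and Fourier multipliers, J. Eur. Math. Soc. 20 (2018), 529–595.

[JX] M. Junge, Q. Xu, Noncommutative Burkholder/Rosenthal inequalities, Ann. Probab. 31 (2003), 948–995.

[LX1] X.-Q. Lu, R. Xia, Hilbert transforms on Coxeter groups and groups acting on buildings, arXiv:2508.18176.

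[LX2] X.-Q. Lu, R. Xia, Hilbert transforms on graph products of finite von Neumann algebras, arXiv:2607.00194.

[M] T. Mei, Cotlar properties, hyperbolicity, and unconditional Fourier decompositions, arXiv:2408.10949.

[MR] T. Mei, É. Ricard, Free Hilbert transforms, Duke Math. J. 166 (2017); arXiv:1605.02125.

[NR] G. Niblo, L. Reeves, Groups acting on CAT(0) cube complexes, Geom. Topol. 1 (1997), 1–7.

[NSW] A. Nagel, E. M. Stein, S. Wainger, Differentiation in lacunary directions, Proc. Nat. Acad. Sci. USA 75 (1978), 1060–1062.

[PX] G. Pisier, Q. Xu, Non-commutative martingale inequalities, Comm. Math. Phys. 189 (1997), 667–698.

[S] M. Sageev, Ends of group pairs and non-positively curved cube complexes, Proc. London Math. Soc. 71 (1995), 585–617.
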